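\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\def\endproof{$\hfill \square$}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\def\BT{\textup{BT}}
\def\fS{\mathfrak S}

\begin{document}
\title{A short proof of the Gabber--Vasiu purity theorem for Barsotti--Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf ABSTRACT.} Gabber and Vasiu proved that, over a regular local ring of mixed characteristic $(0,p)$ which is not too ramified, a Barsotti--Tate group given in codimension at most $1$ extends to the whole spectrum. We give a short proof of the full theorem. It treats all dimensions and all primes at once, and it includes the two-dimensional case of Vasiu and Zink instead of assuming it. Dieudonn\'e theory and flat descent reduce the theorem to the vanishing of certain modules of finite length, and each of these is shown to be at least twice as long as itself. In dimension at least $3$, the same argument gives extension from the punctured spectrum under a weaker hypothesis.

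\section{Introduction}\label{S1}

Throughout, $p$ is a prime and $R$ is a regular local ring of mixed characteristic $(0,p)$, with dimension $d\ge 1$, residue field $k$ and field of fractions $K$. We write $X$ for $\Spec(R)$ and $U$ for the complement of its closed point, and $\BT$ stands for Barsotti--Tate group. Following \cite{VZ}, Def. 2, for $d\ge 2$ one calls $R$ {\it $p$-quasi-healthy} when every $\BT$ over $U$ is the restriction of a $\BT$ over $X$.

By an example of Raynaud and Gabber, this property can fail. A sufficient condition for it was found by Vasiu and Zink for $d=2$ (\cite{VZ}, Thm. 3) and by Gabber and Vasiu in general (\cite{GV}, Thm. 1). The purpose of this note is to give a short proof of the latter result, which reads as follows.

\begin{thm}[Gabber--Vasiu]\label{T1}
Let $C(k)$ be a Cohen ring of $k$. Suppose that:

\medskip
{\bf ($\natural$)} There is an isomorphism $\widehat R\simeq C(k)[[x_1,\ldots,x_d]]/(h)$ for which the image $\bar h$ of $h$ in $k[[x_1,\ldots,x_d]]$ lies outside $(x_1^p,\ldots,x_d^p)+(x_1,\ldots,x_d)^{2p-2}$.

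\medskip
Then:

\medskip
{\bf (a)} A $\BT$ over $K$ that extends to $R_{\mathfrak p}$ for all primes $\mathfrak p$ of height $1$ extends to $R$. The extension is unique up to unique isomorphism.

\smallskip
{\bf (b)} For $d\ge 2$, the ring $R$ is $p$-quasi-healthy.
\end{thm}

The proof in \cite{GV} is an induction on $d$ which takes the case $d=2$ from \cite{VZ}. The case $d=3$ is treated on the blow up of $X$. It uses Raynaud's extension theorem, a choice of very general slices, a constancy theorem over $\mathbb P^2$ based on formal-rational functions, Grothendieck--Messing theory and algebraization. A second deformation argument handles $d\ge 4$, and (a) is then deduced from (b).

None of these steps appears below. We prove (a) directly, and ($\natural$) enters only through the next theorem, whose proof is a count of lengths. Let $A$ be a noetherian ring of characteristic $p$ with Frobenius endomorphism $\varphi$, and let $f\in A$. We say that an $A$-module $L$ is {\it $f$-bounded} if it is finitely generated and multiplication by $f$ on $\varphi^*L:=A\otimes_{\varphi,A}L$ is a composite of $A$-linear maps $\varphi^*L\to L\to\varphi^*L$.

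\begin{thm}\label{T2}
Let $l$ be a field of characteristic $p$ and let $A:=l[[x_1,\ldots,x_d]]$. Let $f\in A$ lie outside $(x_1^p,\ldots,x_d^p)+(x_1,\ldots,x_d)^{2p-2}$, and let $L$ be an $f$-bounded $A$-module. Then:

\medskip
{\bf (a)} If $L_{\mathfrak q}=0$ for all primes $\mathfrak q$ of height at most $1$, then $L=0$.

\smallskip
{\bf (b)} If $L$ is torsion free, then $L$ is free.
\end{thm}

Theorem \ref{T1} follows from it in three steps. Dieudonn\'e theory turns the given $\BT$ into a Frobenius module defined in codimension at most $1$. Theorem \ref{T2} extends this module to a free one. The free module gives a $\BT$ over a faithfully flat perfectoid $R$-algebra, and this $\BT$ descends to $R$.

Besides standard commutative algebra, we quote three results. Two of them, Zariski--Nagata purity and Tate's theorem on homomorphisms, are also used in \cite{GV}. The third is prismatic Dieudonn\'e theory (Fact \ref{F1}), which is more recent than \cite{GV}. It takes the place of Lau's classification over complete regular local rings, on which \cite{GV} depends through \cite{VZ}. It involves no bound on ramification, and it holds equally for the rings over which purity fails.

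Several of the ideas come from earlier work. For $d=2$, Theorem \ref{T2} (a) is essentially \cite{VZ}, Lem. 12, proved there with annihilators and Weierstrass preparation. Comparing the length of a module with that of its Frobenius pullback is familiar from Faltings' proof of almost purity \cite{F}. The use of derivations in Section \ref{S3} is taken from \cite{GV}, Prop. 5, and Lemma \ref{L2} is a variant of \cite{GV}, Lem. 3. Passing to a perfectoid cover to prove a purity statement is the method of \cite{CS}.

The closest precedents for Section \ref{S4} are \cite{LM} and \cite{Gu}. The intersection construction used there is that of Liu and Moon (\cite{LM}, Lems. 4.1 and 4.2). They work over formally smooth bases of ramification index $e<p-1$ and appeal to \cite{VZ}. Projectivity over semistable bases of small ramification is obtained in \cite{DW}, Prop. 3.5. Guo carries out the construction over general regular prisms (\cite{Gu}, Thm. E). For regular schemes of finite type over a $p$-adic ring of integers, he shows that a $\BT$ extends across codimension $2$ exactly when an associated coherent crystal is locally free (\cite{Gu}, Cor. F). What we add is the estimate of Lemma \ref{L1} and its application to $\Ext$ modules. Together they give freeness in every dimension and in the whole range ($\natural$). They also give the following strengthening of Theorem \ref{T1} (b), which for $d\ge 3$ we have not seen stated before.

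\begin{thm}\label{T3}
Suppose that $d\ge 2$ and that $\widehat R\simeq C(k)[[x_1,\ldots,x_d]]/(h)$ with $\bar h\notin (x_1^p,\ldots,x_d^p,(x_1\cdots x_d)^{p-1})$. Then $R$ is $p$-quasi-healthy.
\end{thm}

Section \ref{S2} contains two lemmas and the statement of the Dieudonn\'e theory we need. Theorem \ref{T2} is proved in Section \ref{S3} and applied in Section \ref{S4}. Theorem \ref{T1} is proved in Section \ref{S5} and Theorem \ref{T3} in Section \ref{S6}. No result of \cite{GV}, \cite{VZ}, \cite{LM}, \cite{DW} or \cite{Gu} is assumed.

We write $\ell$ for length. For an ideal $\mathfrak n$ of a ring of characteristic $p$, let $\mathfrak n^{[p]}$ be the ideal generated by the $p$-th powers of its elements.

\section{Preliminary results}\label{S2}

\subsection{A length estimate}\label{SS21}

\begin{lemma}\label{L1}
Let $A$ be a regular local ring of characteristic $p$ and dimension $c$, with maximal ideal $\mathfrak n=(t_1,\ldots,t_c)$. Let $f\in A$ lie outside $\mathfrak n^{[p]}+(t_1\cdots t_c)^{p-1}A$. Then every $f$-bounded $A$-module $L$ of finite length is zero.
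\end{lemma}

\noindent
{\bf Proof:} The annihilator of $\mathfrak n$ in $A/\mathfrak n^{[p]}\simeq (A/\mathfrak n)[t_1,\ldots,t_c]/(t_1^p,\ldots,t_c^p)$ is generated by $(t_1\cdots t_c)^{p-1}$. So $\mathfrak n$ does not kill $f\cdot(A/\mathfrak n^{[p]})$, and this module has length at least $2$.

If $0\to P'\to P\to P''\to 0$ is an exact sequence of modules of finite length, then $fP\to fP''$ is onto and its kernel contains $fP'$. Hence $\ell(fP)\ge\ell(fP')+\ell(fP'')$.

Since $A$ is regular, $\varphi$ is flat \cite{K}. A composition series of $L$ therefore gives a filtration of $\varphi^*L$ with $\ell(L)$ graded pieces, each isomorphic to $A/\mathfrak n^{[p]}$. As $L$ is $f$-bounded, $f\cdot\varphi^*L$ is a subquotient of $L$. Thus
$$\ell(L)\ \ge\ \ell(f\cdot\varphi^*L)\ \ge\ \ell(L)\,\ell\big(f\cdot(A/\mathfrak n^{[p]})\big)\ \ge\ 2\,\ell(L),$$
and $L=0$.\endproof

\subsection{Descent of extensions}\label{SS22}

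A {\it gluing datum} for a ring homomorphism $T\to T'$ consists of a $\BT$ over $T[\frac1p]$, a $\BT$ over $T'$, and an isomorphism between their pullbacks to $T'[\frac1p]$. It is {\it effective} if it is isomorphic to the datum defined by a $\BT$ over $T$. Gluing data pull back along commutative squares of rings.

Let $\Sigma\subset R$ be the set of non-zero-divisors on $R/pR$, and let $O:=\Sigma^{-1}R$. This is the semilocalization of $R$ at the primes of height $1$ that contain $p$, and $O[\frac1p]=K$.

\begin{lemma}\label{L2}
Let $S$ be a faithfully flat $R$-algebra. Let $S'$ be a $\Sigma^{-1}S$-algebra without $p$-torsion such that $S/pS\to S'/pS'$ is injective. If the pullback to $S\to S'$ of a gluing datum for $R\to O$ is effective, then the datum itself is effective.
\end{lemma}

\noindent
{\bf Proof:} For an abelian group $P$ without $p$-torsion put $Q(P):=P[\frac1p]/P$. If a map $P\to P'$ of such groups is injective modulo $p$, then $Q(P)\to Q(P')$ is injective on elements killed by $p$, hence injective.

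Let $\mathcal A_n$ over $R[\frac1p]$ and $\mathcal B_n$ over $O$ be the Hopf algebras of the $p^n$-torsion of the two given $\BT$'s, so that $\Sigma^{-1}\mathcal A_n=\mathcal B_n[\frac1p]$. The $R$-algebra
$$\mathcal H_n:=\mathcal A_n\cap\mathcal B_n=\Ker\big(\mathcal A_n\to Q(\mathcal B_n)\big)$$
satisfies $\mathcal H_n[\frac1p]=\mathcal A_n$ and $\Sigma^{-1}\mathcal H_n=\mathcal B_n$.

Let $G$ be a $\BT$ over $S$ which defines the pulled back datum, and let $\mathcal C_n$ be the Hopf algebra of $G[p^n]$. We have compatible identifications
$$S\otimes_R\mathcal A_n=\mathcal C_n[\tfrac1p]\qquad\text{and}\qquad S'\otimes_O\mathcal B_n=S'\otimes_S\mathcal C_n=:\mathcal C_n'.$$
Both $S\to S'$ and $\Sigma^{-1}S\to S'$ are injective modulo $p$. As $\mathcal C_n$ is flat over $S$ and $\mathcal B_n$ is flat over $O$, the maps $\mathcal C_n\to\mathcal C'_n$ and $S\otimes_R\mathcal B_n\to\mathcal C_n'$ are injective modulo $p$ too. By the flatness of $S$ and the first paragraph,
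$$S\otimes_R\mathcal H_n=\Ker\big(\mathcal C_n[\tfrac1p]\to Q(S\otimes_R\mathcal B_n)\big)=\Ker\big(\mathcal C_n[\tfrac1p]\to Q(\mathcal C'_n)\big)=\mathcal C_n.$$

The remaining assertions can all be checked after the faithfully flat base change to $S$, where they hold because $G$ is a $\BT$. Namely, $\mathcal H_n$ is finite and flat over $R$; the Hopf algebra operations and the transition maps of the $\mathcal A_n$ restrict to the $\mathcal H_n$; and the group schemes $\Spec(\mathcal H_n)$ form a $\BT$. This $\BT$ defines the given datum.\endproof

\subsection{Dieudonn\'e theory}\label{SS23}

We use only the following kind of prism (see \cite{BS1} for the general notion). It is a $(p,h)$-adically complete ring $B$, where $h\in B$ is a non-zero-divisor and neither $B$ nor $\bar B:=B/hB$ has $p$-torsion. It carries a Frobenius lift $\varphi$ such that $(\varphi(h)-h^p)/p$ is a unit. We also require that either $B$ is regular noetherian or $B$ is {\it perfect}, i.e., $\varphi$ is bijective. Then $\bar B$ is a local complete intersection or a perfectoid ring, and so it is quasi-syntomic. Morphisms respect $\varphi$ and $h$.

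Let $\mathcal E_B$ be the $p$-adic completion of $B[\frac1h]$. As $\varphi(h)\equiv h^p$ modulo $p$, the endomorphism $\varphi$ extends to it. A {\it window} for $B$ is a finite projective $B$-module $M$ with a linear map $F:\varphi^*M\to M$ whose cokernel is killed by $h$. Equivalently, there is a linear map $V:M\to\varphi^*M$, necessarily unique, with $FV=h$ and $VF=h$. An {\it \'etale module} for $B$ is a finite projective $\mathcal E_B$-module $N$ with an isomorphism $F:\varphi^*N\to N$. In this case we put $V:=hF^{-1}$.

\begin{fact}\label{F1}
There are contravariant functors
$$\mathbb M_B:\{\BT\text{'s over }\bar B\}\to\{\text{windows for }B\},$$
$$\mathbb N_B:\{\BT\text{'s over }\bar B[\tfrac1p]\}\to\{\text{\'etale modules for }B\}$$
and natural isomorphisms $\mathcal E_B\otimes_B\mathbb M_B(G)\simeq\mathbb N_B(G_{\bar B[1/p]})$, all compatible with base change in $B$. If $B$ is perfect, then $\mathbb M_B$ and $\mathbb N_B$ are antiequivalences.
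\end{fact}

Here $\mathbb M_B(G)$ is the value at $B$ of the prismatic Dieudonn\'e crystal of $G$ (\cite{AL}, Subsect. 4.6). For perfect $B$, the antiequivalence is the perfectoid case of \cite{AL}, Thm. 4.74, which goes back to \cite{L} and to \cite{SW}, Thm. 17.5.2. By \cite{BS2}, Cor. 3.8, $\mathbb Z_p$-local systems on the generic fiber of the $p$-adic formal spectrum of $\bar B$ are equivalent to crystals of \'etale modules. The functor $\mathbb N_B$ evaluates at $B$ the crystal that corresponds to the dual of the Tate module. For perfect $B$ it is an antiequivalence because $B$ is the initial prism over $\bar B$; this is a form of the tilting equivalence. The isomorphism relating the two functors is the \'etale comparison at the end of \cite{AL}, Sect. 5.\footnote{We recall it in a form which shows its naturality. Let $(C,\xi)$ be a perfect prism such that $P:=C/\xi C$ is a $\bar B$-algebra which is integrally closed in $P[\frac1p]$. Then $C/pC$ is integrally closed in $(C/pC)[\frac1\xi]$. For $M:=\mathbb M_C(G_P)$ we have
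$$\varprojlim G[p^n](P[\tfrac1p])=\Hom(\mathbb Q_p/\mathbb Z_p,G_P)=\Hom_F(M,C)=\Hom_F(M,\mathcal E_C).$$
The two ends are the sections over $\textup{Spa}(P[\frac1p],P)$ of the two local systems to be compared. For the last equality, the values of a homomorphism on generators of $M$ form a vector $v$ with $\varphi(v)=av$, where $a$ is a matrix over $C$. If $v=w+p^nu$ with $w$ a vector over $C$, then $\varphi(u)-au$ has entries in $C$. So the entries of $u$ modulo $p$ are integral over $C/pC$ and thus lie in it. By induction on $n$, the vector $v$ has entries in $C$.}

\section{Proof of Theorem \ref{T2}}\label{S3}

To prove (a), suppose that $L\ne 0$ and let $\mathfrak q$ be a minimal prime of its support. Its height $c$ is at least $2$. As $\varphi^*$ commutes with localization, $L_{\mathfrak q}$ is a non-zero $f$-bounded $A_{\mathfrak q}$-module of finite length. Put $\mathfrak n:=\mathfrak qA_{\mathfrak q}$.

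By hypothesis, $f$ involves a monomial $x_1^{a_1}\cdots x_d^{a_d}$ with all $a_i\le p-1$ and $\sum a_i\le 2p-3$. Let $\partial:=\prod_i(\partial/\partial x_i)^{a_i}$. Then $\partial f$ has non-zero constant term, so it is a unit. Each $\partial/\partial x_i$ extends to a derivation of $A_{\mathfrak q}$, which preserves $\mathfrak n^{[p]}$ and maps $\mathfrak n^{j+1}$ into $\mathfrak n^j$. Thus $\partial$ maps $\mathfrak n^{[p]}+\mathfrak n^{2p-2}$ into $\mathfrak n$, and so $f\notin\mathfrak n^{[p]}+\mathfrak n^{2p-2}$. Since $c(p-1)\ge 2p-2$, Lemma \ref{L1} applies and gives $L_{\mathfrak q}=0$. This contradiction proves (a).

To prove (b), let $i\ge 1$. By the flatness of $\varphi$ we have
$$\varphi^*\Ext^i_A(L,A)=\Ext^i_A(\varphi^*L,A).$$
Applying the $A$-linear functor $\Ext^i_A(-,A)$ to $\varphi^*L\to L\to\varphi^*L$ therefore shows that $\Ext^i_A(L,A)$ is $f$-bounded. It vanishes at the primes of height at most $1$, because the torsion free module $L$ is free there. By (a) it is zero. Now $L$ has finite projective dimension $m$, and a minimal free resolution shows that $\Ext^m_A(L,A)\neq 0$ if $L\ne 0$. Hence $L$ is free.\endproof

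\section{On gluing windows}\label{S4}

Let $l$ be a perfect field of characteristic $p$. We endow $\fS:=W(l)[[x_1,\ldots,x_d]]$ with the Frobenius lift $\varphi$ given by $\varphi(x_i)=x_i^p$; it is finite and flat. Let $h\in\fS\setminus p\fS$ have constant term $p$ times a unit. Then $(\varphi(h)-h^p)/p$ has unit constant term, so $\fS$ is a prism.

\subsection{Completion at the generic points of the special fiber}\label{SS41}

Let $\fS':=\prod_{\mathfrak q}\widehat{\fS_{\mathfrak q}}$, where $\mathfrak q$ runs through the primes minimal over $(p,h)$. This ring is regular and flat over $\fS$. As $\varphi$ fixes the points of $\Spec(\fS/p\fS)$, it extends to $\fS'$, and $\fS\to\fS'$ is a morphism of prisms. Put $A:=\fS/p\fS$ and $A':=\fS'/p\fS'$. We need two properties.

\medskip\noindent
{\bf (i)} An ideal $J=(p^n,h^m)$ of $\fS$ is generated by a regular sequence, so it has no embedded primes. Hence $\fS'/J\fS'$ is the total ring of fractions of $\fS/J$. In particular $\fS/J\to\fS'/J\fS'$ is injective, and $\fS'\otimes_{\fS}Q=Q$ for every $\fS'$-module $Q$ in which each element is killed by some such $J$.

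\smallskip\noindent
{\bf (ii)} The finite map $\varphi:\fS\to\fS$ has $\mathfrak q$ as its only prime above $\mathfrak q$. Hence $a\otimes b\mapsto a\varphi(b)$ is an isomorphism $\fS\otimes_{\varphi,\fS}\fS'\to\fS'$. The same holds with $\fS'$ replaced by $A$ or by $(\fS/p^n\fS)[\frac1h]$. So for modules over any of these rings, $\varphi^*$ agrees with the exact functor $\fS\otimes_{\varphi,\fS}-$.

\subsection{Existence of the glued window}\label{SS42}

\begin{prop}\label{P1}
Suppose that the image $\bar h$ of $h$ in $A$ lies outside $(x_1^p,\ldots,x_d^p)+(x_1,\ldots,x_d)^{2p-2}$. Let $N$ be an \'etale module for $\fS$, let $M'$ be a window for $\fS'$, and let $\iota$ be an isomorphism between the \'etale modules for $\fS'$ that they define. Then the triple $(N,M',\iota)$ is isomorphic to $(\mathcal E_{\fS}\otimes_{\fS} M,\fS'\otimes_{\fS} M,\textup{id})$ for some window $M$ for $\fS$.
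\end{prop}

\noindent
{\bf Proof:} {\bf Step 1: construction modulo $p^n$.} Put $N_n:=N/p^nN$ and $M_n':=M'/p^nM'$. Then $\iota$ identifies $\fS'\otimes_{\fS}N_n$ with $M'_n[\frac1h]$, which contains $M'_n$. Define
$$Q_n:=M_n'[\tfrac1h]/M'_n,\qquad M_n:=\Ker(N_n\to Q_n).$$
The map $N_n\to Q_n$ commutes with $F$ and $V$. So by (ii) these restrict to maps $F:\varphi^*M_n\to M_n$ and $V:M_n\to\varphi^*M_n$, whose two composites are $h$.

We have $Q_n[\frac1h]=0$, and $\fS'\otimes_{\fS}Q_n=Q_n$ by (i). Flat base change therefore gives
\begin{equation}\label{E1}
M_n[\tfrac1h]=N_n,\qquad \fS'\otimes_{\fS}M_n=M_n'.
\end{equation}
The sequence $0\to N_n\xrightarrow{p}N_{n+1}\to N_1\to 0$ is exact. So is its analogue for the $M'_n$, and hence its analogue for the $Q_n$. Taking kernels, we get exact sequences
\begin{equation}\label{E2}
0\to M_n\xrightarrow{\;p\;}M_{n+1}\to M_1.
\end{equation}

{\bf Step 2: $M_1$ is free over $A$.} Embed the finite projective $A[\frac1h]$-module $N_1$ in some $A[\frac1h]^m$. After multiplying the embedding by a power of $h$, we may assume that its base change to $A'$ maps $M_1'$ into $(A')^m$. Then $M_1$ maps into the kernel of $A[\frac1h]^m\to(A'[\frac1h]/A')^m$, which is $A^m$ by (i). Thus $M_1$ is finitely generated and torsion free. It is $\bar h$-bounded by Step 1, so it is free by Theorem \ref{T2} (b).

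\medskip
{\bf Step 3: $M_{n+1}\to M_1$ is onto.} The cokernel $L_n$ inherits $F$ and $V$, so it is $\bar h$-bounded. By (\ref{E1}) we have $L_n[\frac1h]=0$ and $A'\otimes_AL_n=0$. If a prime of $A$ of height at most $1$ contains $\bar h$, then its completed local ring is a factor of $A'$. Hence $L_n$ vanishes at all primes of height at most $1$, and $L_n=0$ by Theorem \ref{T2} (a).

\medskip
{\bf Step 4: passage to the limit.} The sequences (\ref{E2}) are now short exact. By induction on $n$, the reduction maps $M_{n+1}\to M_n$ are onto. So a basis of $M_1$, say with $r$ elements, lifts to $M:=\varprojlim M_n$. The resulting maps $(\fS/p^n\fS)^r\to M_n$ are bijective, by (\ref{E2}), the five lemma and induction. Thus $M$ is free and $M/p^nM=M_n$. The limits of the maps $F$ and $V$ make $M$ a window, and the limits of the identifications (\ref{E1}) give the required isomorphism of triples.\endproof

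\section{Proof of Theorem \ref{T1}}\label{S5}

Over a normal noetherian domain whose field of fractions has characteristic $0$, passage to the generic fiber is a fully faithful functor on $\BT$'s (\cite{T}, Thm. 4). This gives the uniqueness in (a). Applied to the affine open subschemes of $U$, it also shows that (a) implies (b).

It remains to extend a $\BT$ $D_K$ as in (a). The finite \'etale $K$-schemes $D_K[p^n]$ are unramified in codimension $1$ on the regular scheme $\Spec(R[\frac1p])$. By Zariski--Nagata purity (\cite{G}, Exp. X, Thm. 3.4) they are unramified on all of it, so $D_K$ extends to $R[\frac1p]$. The given extensions at the primes of height $1$ containing $p$ glue along $\Spec(K)$ to an extension over $O$. We obtain a gluing datum $\mathcal D$ for $R\to O$, and we have to show that it is effective.

\subsection{Choice of the rings}\label{SS51}

As $\widehat R$ is regular, $h\notin(p,x_1,\ldots,x_d)^2$. So if $p^2$ divides the constant term of $h$, then some $x_i$ has a unit coefficient in $h$. In that case we substitute $x_i+p$ for $x_i$, which does not change $\bar h$. Thus we may assume that the constant term of $h$ is $p$ times a unit.

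Let $l$ be the perfect closure of $k$, and lift $k\to l$ to a homomorphism $C(k)\to W(l)$ (\cite{Ma}, Thm. 29.2). Form $\fS$, $\fS'$, $A$ and $A'$ as in Section \ref{S4} from $l$ and the image of $h$. The local homomorphism $C(k)[[x_1,\ldots,x_d]]\to\fS$ is flat (\cite{Ma}, Thm. 23.1), so $R\to\fS/h\fS$ is faithfully flat. The elements of $\Sigma$ are therefore non-zero-divisors on $\fS/(p,h)$. By (i) they are units in $\fS'/(p,h)$, hence in $\fS'/h\fS'$.

Let $\fS_\infty$ and $\fS'_\infty$ be the $(p,h)$-adic completions of $\varinjlim_{\varphi}\fS$ and $\varinjlim_{\varphi}\fS'$. They are perfect prisms (\cite{BS1}, Lem. 3.9). They are flat over $\fS$, being completions of flat modules over a noetherian ring (\cite{St}, Tag 0912). With $S:=\fS_\infty/h\fS_\infty$ and $S':=\fS'_\infty/h\fS'_\infty$, we get a commutative diagram of flat $R$-algebras
\[\xymatrix{
R\ar[r]\ar[d] & \fS/h\fS\ar[r]\ar[d] & S\ar[d]\\
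O\ar[r] & \fS'/h\fS'\ar[r] & S'.}\]
The map $S/pS\to S'/pS'$ is the colimit, along Frobenius, of the maps $A/\bar h^{p^n}A\to A'/\bar h^{p^n}A'$. It is therefore injective by (i). The same description shows that $R\to S/pS$ is a local homomorphism of local rings, so $S$ is faithfully flat over $R$. Thus $S\to S'$ satisfies the hypotheses of Lemma \ref{L2}.

\subsection{End of the proof}\label{SS52}

Pull $\mathcal D$ back to the middle column of the diagram and apply $\mathbb N_{\fS}$ and $\mathbb M_{\fS'}$. By Fact \ref{F1} we get a triple $(N,M',\iota)$ as in Proposition \ref{P1}. By ($\natural$) and that proposition, the triple comes from a window $M$ for $\fS$. As $\fS_\infty$ is perfect, there is a $\BT$ $G$ over $S$ with $\mathbb M_{\fS_\infty}(G)\simeq\fS_\infty\otimes_{\fS}M$.

We now have two gluing data for $S\to S'$: the pullback of $\mathcal D$, and the datum defined by $G$. By compatibility with base change, the triples attached to them are both isomorphic to the triple defined by $\fS_\infty\otimes_{\fS}M$. The functors $\mathbb N_{\fS_\infty}$, $\mathbb M_{\fS'_\infty}$ and $\mathbb N_{\fS'_\infty}$ are fully faithful, so the two gluing data are isomorphic. By Lemma \ref{L2}, $\mathcal D$ is effective. This proves Theorem \ref{T1}.\endproof

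\section{A complement: proof of Theorem \ref{T3}}\label{S6}

Let $D_U$ be a $\BT$ over $U$. We run the argument of Section \ref{S5} for the gluing datum that it defines. Condition ($\natural$) served only in Steps 2 and 3 of Proposition \ref{P1}, to show that the $\bar h$-bounded modules $\Ext^i_A(M_1,A)$, $i\ge 1$, and $L_n$ are zero. Under the present hypothesis Lemma \ref{L1} applies to $A$ and $\bar h$, so it suffices to show that these modules have finite length. By (\ref{E1}) they vanish after inverting $h$. It remains to show that they vanish at each non-maximal prime $\mathfrak r\supset(p,h)$ of $\fS$.

Let $B$ be the $(p,h)$-adic completion of $\fS_{\mathfrak r}$, and let $B'$ be the product of the factors $\widehat{\fS_{\mathfrak q}}$ of $\fS'$ with $\mathfrak q\subset\mathfrak r$. We have a morphism of prisms $B\to B'$. For $J$ as in (i), the map $B/JB\to B'/JB'$ is the localization at $\mathfrak r$ of $\fS/J\to\fS'/J\fS'$, so it is injective.

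The closed fiber of $\Spec(\fS/h\fS)\to X$ is a single point, so $\Spec(\bar B)\to X$ factors through $U$. Let $P$ be the window for $B$ attached to the pullback of $D_U$, and put $P_n:=P/p^nP$. Fact \ref{F1} gives compatible identifications $B\otimes_{\fS}N_n=P_n[\frac1h]$ and $B'\otimes_{\fS'}M'=B'\otimes_BP$. Under them, the base change to $B$ of $N_n\to Q_n$ becomes the natural map
$$P_n[\tfrac1h]\to B'\otimes_B\big(P_n[\tfrac1h]/P_n\big).$$
Its kernel is $P_n$, by the injectivity just noted. Hence $B\otimes_{\fS}M_n=P_n$, compatibly in $n$. Since $B$ is faithfully flat over $\fS_{\mathfrak r}$, the $A$-module $M_1$ is free at $\mathfrak r$ and $M_{n+1}\to M_1$ is onto at $\mathfrak r$. This is the required vanishing.\endproof

\medskip
For instance, if $d\ge 3$, then $C(k)[[x_1,\ldots,x_d]]/(p-(x_1x_2)^{p-1})$ is $p$-quasi-healthy although it does not satisfy ($\natural$); for $d=2$ this is the ring of Raynaud and Gabber. No generator can be omitted from the ideal in Theorem \ref{T3}: according to the introduction of \cite{GV}, the rings defined by $h=p-x_1^p$ and by $h=p-(x_1\cdots x_d)^{p-1}$ are not $p$-quasi-healthy.

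\end{document}
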